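\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assump}{Assumption}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Dynamic bifurcation with double zero eigenvalue:\\
escape times, canards and feedback control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the slow passage through the bifurcation with double zero eigenvalue
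that Berglund used to remove the delay of a Hopf bifurcation by feedback. His
theorem describes the motion after the bifurcation when the new equilibria are
stable to leading order. We drop this hypothesis and describe the motion in
all cases. Solutions leave an unstable branch at a time which we compute
asymptotically, and are then captured by a limit cycle. However, for values of
the adiabatic parameter exponentially close to a sequence $\eps_n\to0$, they
first return to the original equilibrium, and a macroscopic delay reappears.
We determine the asymptotics of this sequence and the order of the delay for
every small $\eps$.
\end{abstract}

\section{Introduction}

A system whose parameters drift on a slow time scale can be written as
\begin{equation}
\eps\frac{\dd x}{\dd\tau}=f(x,\tau),\qquad 0<\eps\ll1 .
\end{equation}
Suppose that $f$ is analytic and that an equilibrium of the frozen system
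loses its stability in a Hopf bifurcation. Solutions then remain near this
equilibrium for a slow time of order one, and depart from it abruptly
\cite{Ne1}. For a device that is being monitored, this means that a large
oscillation sets in without warning.

Berglund \cite{B2} proposed a feedback which merges the two critical
eigenvalues at zero. The controlled system reduces to a cubic Li\'enard
equation, in which a coefficient $\mu(\tau)$ is set by the gain of the
feedback, while a coefficient $a(\tau)$ is inherited from the Hopf bifurcation.
If $\mu'(0)>2a'(0)$, he proved that solutions pass onto a new branch of
equilibria within a time of order $\eps^{2/3}$ \cite[Theorem~5]{B1}. The
remaining cases are discussed in \cite[Section~6]{B2} at a qualitative level,
see also \cite{BS}. We know of no rigorous result on them.

In this paper we treat all positive values of $a'(0)$ and $\mu'(0)$. The
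outcome is decided by the trace $\theta(\tau)$ of the linearization along the
new branch. The setting is described in Section~\ref{sec2}.
\begin{itemize}
\item If $\theta\le0$, solutions follow the branch. In Section~\ref{sec3} we
extend Berglund's estimate to this whole case, and show that the oscillations
it allows for are really present.
\item If $\theta\sim k\tau^m$ with $k>0$, solutions leave the branch at a time
asymptotic to $(\eps|\ln\eps|/2k)^{1/(m+1)}$. They then visit the original
equilibrium, which has become a saddle, and go on to a limit cycle. This is
the subject of Section~\ref{sec4}.
\item In Section~\ref{sec5} we determine the order of the time spent at the
saddle. It is negligible outside an exponentially small set of values of
$\eps$, but is of order one along a sequence $\eps_n\to0$. Hence the condition
$\theta\le0$ is necessary and sufficient for the delay to be suppressed for
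\emph{all} small $\eps$.
\end{itemize}
The proofs are given in the appendices.

\section{The controlled equation}\label{sec2}

The reduced equation obtained in \cite{B2} is
\begin{equation}\label{main}
\begin{split}
\eps\frac{\dd x}{\dd\tau}&=y,\qquad
\eps\frac{\dd y}{\dd\tau}=G(x,y,\tau,\eps),\\
G&=\mu(\tau)x+2a(\tau)y+\gamma(\tau)x^2+\delta(\tau)xy-x^2y-x^3\\
&\qquad+Q(x,y,\tau)+\eps R(x,y,\tau,\eps).
\end{split}
\end{equation}
The origin represents the nominal equilibrium of the device, and $R$ accounts
for its drift. As in \cite[Theorem~5]{B1}, our results concern this planar
equation.

\begin{assump}\label{ass}\hfill
\begin{itemize}
\item All functions in \eqref{main} are real analytic near the origin, and
$Q=\cO((x^2+y^2)^2)$.
\item The functions $\mu,a,\gamma,\delta$ vanish at $\tau=0$, with $a'(0)>0$
and $\mu'(0)>0$.
\item The drift $R_0=R(0,0,0,0)$ is not zero.
\end{itemize}
\end{assump}

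\begin{notation}
We put $L=|\ln\eps|$, and $\|(x,y)\|_\tau=|x|+\tau^{-1/2}|y|$ for $\tau>0$.
The corresponding distance is $\dist_\tau$. The relation $f\asymp g$ means
that $f/g$ lies between two positive constants independent of $\tau$ and
$\eps$, and $f\sim g$ means that $f/g\to1$.
\end{notation}

We shall use the following description of the approach to the bifurcation.

\begin{theorem}[{\cite[Theorem~2.2]{B2}}]\label{thm1}
There are $T_0,M,d>0$ and a neighbourhood $\cN$ of the origin such that the
following holds. Given $\tau_0\in[-T_0,0)$, there is $c_1>0$ such that, for
small $\eps$, solutions of \eqref{main} with $(x,y)(\tau_0)\in\cN$ obey
\begin{equation}\label{approach}
|x|\le M\eps|\tau|^{-1},\quad |y|\le M\eps|\tau|^{-1/2}
\qquad\text{for }\ \tau_0+c_1\eps L\le\tau\le-(\eps/d)^{2/3}.
\end{equation}
\end{theorem}

From now on we take $T_0$ small, and fix $\tau_0$ and an initial condition in
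$\cN$, both independent of $\eps$. Our results hold under
Assumption~\ref{ass}, up to a sufficiently small time $T>0$, for all
sufficiently small $\eps$.

For $\tau>0$ the frozen system ($\eps=0$ in $G$) has a saddle at the origin
and two further equilibria. Let $(x_+(\tau),0)$ be the one with
$x_+=\sign(R_0)\sqrt{\mu'(0)\tau}+\cO(\tau)$, and define
\begin{equation}
\begin{split}
\theta(\tau)&=\partial_yG(x_+(\tau),0,\tau,0)
=\bigl(2a'(0)-\mu'(0)\bigr)\tau+\cO(\tau^{3/2}),\\
\Theta(\tau)&=\int_0^\tau\theta(s)\,\dd s .
\end{split}
\end{equation}
Since $\theta$ is an analytic function of $\tau^{1/2}$, exactly one of two
cases occurs for small $\tau>0$:
\begin{itemize}
\item[(S)] $\theta(\tau)\le0$;
\item[(U)] $\theta(\tau)=k\tau^m(1+\cO(\tau^{1/2}))$, with $k>0$ and
$m\in\{1,\frac32,2,\dots\}$.
\end{itemize}
If $\mu'(0)>2a'(0)$ we are in case (S). If $\mu'(0)<2a'(0)$ we are in case
(U), with $m=1$ and $k=2a'(0)-\mu'(0)$. Both cases are possible when
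$\mu'(0)=2a'(0)$. For instance, $\mu=2a=\delta=\tau$ and $\gamma=Q=0$ give
$\theta=\sign(R_0)\tau^{3/2}$, so that the direction of the drift decides
between them.

\section{Stable and neutral foci: tracking}\label{sec3}

\begin{theorem}\label{thm2}
In case {\rm(S)} there are $M,K,\kappa>0$ such that
\begin{equation}\label{track}
\|(x-x_+,y)\|_\tau\le M\bigl[\eps\tau^{-1}
+\eps^{1/2}\tau^{-1/4}\e^{\kappa\Theta(\tau)/\eps}\bigr]
\qquad\text{for }\eps^{2/3}\le\tau\le T .
\end{equation}
Moreover, $\|(x-x_+,y)\|_\tau\asymp\eps^{1/2}\tau^{-1/4}$ for all
$\tau\in[K\eps^{2/3},T]$ such that $|\Theta(\tau)|\le\eps$.
\end{theorem}

The proof is in Appendix~\ref{appB}. When $\mu'(0)>2a'(0)$ we have
$\Theta\asymp-\tau^2$, and \eqref{track} is Berglund's estimate. The lower
bound shows that the passage always excites an oscillation around the new
branch. This matters in case (U), where the oscillation is the seed of the
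instability.

Near the bifurcation point, \eqref{main} is approximated by the second
Painlev\'e equation. This equation is familiar from the slow passage through
Hamiltonian and weakly damped pitchfork bifurcations \cite{Hab,Ma,Kr}. The
property of it that we need belongs to its classical asymptotic theory
\cite{FIKN}. We give a direct proof in Appendix~\ref{appA}, based on
Boutroux's truncated solutions \cite{Bo}.

\section{Unstable foci: escape time and limit cycle}\label{sec4}

In case (U), the frozen system has for small $\tau>0$ an attracting periodic
orbit $\Gamma(\tau)$. It surrounds the three equilibria, and its amplitude is
of order $\tau^{1/2}$ \cite{Ta,Carr}. We define the \emph{escape time}
$\tau_*=\tau_*(\eps)$ by $\Theta(\tau_*)=\frac12\eps|\ln\tau_*|$. Thus
\begin{equation}\label{taustar}
\tau_*=\Bigl(\frac{\eps|\ln\eps|}{2k}\Bigr)^{1/(m+1)}
\Bigl[1+\cO\Bigl(\frac{\ln L}{L}\Bigr)\Bigr].
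\end{equation}

\begin{theorem}\label{thm3}
In case {\rm(U)} there are $M,K,\kappa>0$ and times
$\tau_*\le\tau_1\le\tau_2\le T$, with $\tau_1=\tau_*[1+\cO(\ln L/L)]$, such
that:
\begin{enumerate}
\item For $K\eps^{2/3}\le\tau\le\tau_*$,
\begin{equation}\label{grow}
\|(x-x_+,y)\|_\tau\asymp\eps^{1/2}\tau^{-1/4}\e^{\Theta(\tau)/2\eps}.
\end{equation}
\item For $\tau_*\le\tau\le\tau_1$ we have $\|(x,y)\|_\tau\le M\tau^{1/2}$,
and at $\tau=\tau_1$ we have $\|(x-x_+,y)\|_\tau\asymp\tau^{1/2}$.
\item For $\tau_1\le\tau\le\tau_2$ the solution is near the saddle:
\begin{equation}\label{saddle}
\|(x,y)\|_\tau\le M\Bigl[\frac\eps\tau
+\tau^{1/2}\e^{-\kappa(\tau^{3/2}-\tau_1^{3/2})/\eps}
+\tau^{1/2}\e^{-\kappa(\tau_2^{3/2}-\tau^{3/2})/\eps}\Bigr].
\end{equation}
\item For $\tau_2\le\tau\le T$ it approaches the periodic orbit:
\begin{equation}\label{cycle}
\dist_\tau\bigl((x,y),\Gamma(\tau)\bigr)\le
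M\bigl[\eps\tau^{-3/2}+\tau^{1/2}\e^{-\kappa(\tau^2-\tau_2^2)/\eps}\bigr].
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{appC}. At $\tau_*$, the amplitude \eqref{grow}
is still $o(\tau_*^{1/2})$. The oscillation thus reaches its full size within
the short interval $[\tau_*,\tau_1]$.

For $\mu'(0)<2a'(0)$, a departure after a time of order $\eps^{1/2}$, followed
by an approach to $\Gamma$, was described in \cite[Section~6]{B2}.
Theorem~\ref{thm3} shows that this time carries a factor $|\ln\eps|^{1/2}$,
and gives its constant. On the boundary $\mu'(0)=2a'(0)$ other exponents
appear. In the example of Section~\ref{sec2} with $R_0>0$, we find
$\tau_*\sim(\frac12\eps|\ln\eps|)^{2/5}$.

\section{Canards and the return of the delay}\label{sec5}

To get from the focus to $\Gamma$, the solution has to cross the separatrices
of the saddle. The times $\tau_1$ and $\tau_2$ are the beginning and the end
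of one passage near the saddle, which may be very long.

\begin{theorem}\label{thm4}
In case {\rm(U)} there is a sequence $(\eps_n)_{n\ge n_0}$, strictly
decreasing to $0$ and satisfying
\begin{equation}\label{BS}
n\sim\frac{\sqrt{2\mu'(0)}}{3\pi}\,\frac{\tau_*(\eps_n)^{3/2}}{\eps_n},
\end{equation}
with the following property. Let $\Delta(\eps)=\inf_n|\eps-\eps_n|$. The times
in Theorem~\ref{thm3} can be chosen so that, for every small $\eps$,
\begin{equation}\label{sojourn}
\tau_2^{3/2}-\tau_1^{3/2}\asymp\min\bigl\{1,\ \eps\,|\ln\Delta(\eps)|\bigr\},
\end{equation}
and $\tau_2=T$ when $\eps=\eps_n$.
\end{theorem}

\begin{cor}\label{cor}
Consider case {\rm(U)}.
\begin{enumerate}
\item There is a set $\mathcal X$, whose intersection with $(0,\eps)$ has
Lebesgue measure at most $\exp(-\eps^{-1/6})$ for small $\eps$, outside which
$\tau_2=\tau_*[1+\cO(\ln L/L)]$.
\item For each $\hat\tau\in(0,T]$ there are arbitrarily small $\eps$ for which
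$\tau_2=\hat\tau$.
\end{enumerate}
\end{cor}

Both results are proved in Appendix~\ref{appD}. The integer $n$ counts the
turns made around the focus. For $\mu'(0)<2a'(0)$, relation \eqref{BS} becomes
\begin{equation}
\eps_n\sim\frac{32\,\mu'(0)^2}{81\pi^4\,(2a'(0)-\mu'(0))^3}\,
\frac{(\ln n)^3}{n^4}.
\end{equation}

For the control problem, the first part of the corollary says that any gain
with $\mu'(0)>0$ removes the macroscopic delay for most $\eps$. The second
part says that in case (U) this cannot be guaranteed. For suitable $\eps$ the
solution makes a transient whose amplitude tends to zero with $\eps$, returns
to the nominal equilibrium, and jumps to an oscillation of finite size at the
prescribed time $\hat\tau$. We do not treat the case $R_0=0$, in which the
solution may never leave the origin.

Separatrix crossing under weak perturbations has been studied in depth, see
\cite{Ne2} and its references, and our estimates on the change of energy per
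turn follow that theory. There one discards a small set of initial conditions.
Here solutions are exponentially contracted onto each other before the
bifurcation, so we estimate derivatives with respect to $\eps$ instead.
Canards which occur in exponentially short intervals of $\eps$, without any
auxiliary parameter, were found by Guckenheimer and Ilyashenko \cite{GI} for
slow--fast systems on the torus.

\appendix

\section{Passage through the bifurcation point}\label{appA}

Changing the signs of $x$ and $y$ if necessary, we may assume $R_0>0$.
Multiplying $\tau$ and $\eps$ by $\mu'(0)$, we may assume $\mu'(0)=1$. This
leaves $\Theta/\eps$ unchanged, and preserves the only property of $\tau_*$
that we use, namely $\e^{\Theta(\tau_*)/\eps}\asymp\tau_*^{-1/2}$. We put
$\alpha=2a'(0)$. The letters $C$ and $c$ denote positive constants which may
change from line to line.

The function $X(s)=\eps^{-1/3}x(\eps^{2/3}s)$ satisfies, up to a smooth
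perturbation of order $\eps^{1/3}$,
\begin{equation}\label{PII}
X''=sX-X^3+R_0 .
\end{equation}
The substitution $X=\ii\sqrt2\,w$ turns this into the second Painlev\'e
equation. Hence all solutions of \eqref{PII} are meromorphic in $\mathbb C$
\cite{GLS}.

\begin{lemma}\label{lem1}
Equation \eqref{PII} has a unique real solution $X_*$ with
$X_*=\cO(|s|^{-1})$ and $X_*'=\cO(|s|^{-1/2})$ as $s\to-\infty$. It exists and
is positive on $\mathbb R$. As $\eps\to0$, locally uniformly in $s$, we have
$(X,X')\to(X_*,X_*')$, and $\eps\partial_\eps(X,X')$ remains bounded.
\end{lemma}

\begin{proof}
We begin with a Liouville--Green estimate. For
$\tau_0\le\tau\le-(\eps/d)^{2/3}$ consider
\begin{equation}\label{lin}
\eps x_1'=y_1,\qquad \eps y_1'=(\mu+b_1)x_1+(2a+b_2)y_1+F,
\end{equation}
with $b_1,b_2=\cO(\eps+\eps^2\tau^{-2})$. Put $\Omega=(-\mu-a^2)^{1/2}$ and
\[
Z=\Omega^{1/2}x_1+\ii\,\Omega^{-1/2}
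\bigl[y_1-(a-\eps\Omega'/2\Omega)x_1\bigr].
\]
Then $|Z|\asymp|\tau|^{1/4}|x_1|+|\tau|^{-1/4}|y_1|$, and differentiation
gives
\begin{equation}\label{LG}
Z'=\frac{a-\ii\Omega}{\eps}Z
+\cO\bigl(|\tau|^{-1/2}+\eps|\tau|^{-5/2}\bigr)|Z|
+\cO\bigl(\eps^{-1}|\tau|^{-1/4}|F|\bigr).
\end{equation}
The coefficient in the second term has a bounded integral.

The difference $D$ of two solutions of \eqref{PII} with the stated decay obeys
$D''=(s+\cO(s^{-2}))D$. The same substitution shows that
$|s|^{1/4}|D|+|s|^{-1/4}|D'|\asymp1$ unless $D\equiv0$. This proves
uniqueness. By \eqref{approach}, every sequence $\eps\to0$ has a subsequence
along which $(X,X')$ converges to such a solution for $s\le-d^{-2/3}$. This
proves existence and convergence on that half-line.

Along $X_*$, the function
$\mathcal K=\frac12X_*'^2-\frac12sX_*^2+\frac14X_*^4-R_0X_*$ tends to $0$ at
$-\infty$, and $\mathcal K'=-\frac12X_*^2$. Hence $\mathcal K<0$. It follows
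that $X_*$ exists for all real $s$, never vanishes, and is positive for $s<0$.
Convergence extends to compact intervals by continuous dependence.

Finally let $\mathcal D=3\eps\partial_\eps+2\tau\partial_\tau$,
$x_1=\mathcal Dx-x$ and $y_1=\mathcal Dy-2y$. Then
$3\eps\partial_\eps(X,X')=(\eps^{-1/3}x_1,\eps^{-2/3}y_1)$. The pair
$(x_1,y_1)$ solves \eqref{lin} with $b_1=G_x-\mu$, $b_2=G_y-2a$ and
\[
F=xG_x+2yG_y+2\tau G_\tau+3\eps G_\eps-3G .
\]
The monomials $\tau x$, $x^3$ and $\eps$ cancel in $F$. Where \eqref{approach}
holds, we thus have $F=\cO(\eps|\tau|^{1/2})$, and $b_1,b_2$ are of the
required size. At $\tau_0+c_1\eps L$, Gronwall's lemma bounds $Z$ by a power
of $1/\eps$. Since $a\le-c|\tau|$, this contribution is damped exponentially,
and \eqref{LG} yields
\[
|Z(-(\eps/d)^{2/3})|\le\cO(\e^{-c/\eps})
+C\int_0^\infty t^{1/4}\e^{-ct^2/\eps}\dd t=\cO(\eps^{5/8}).
\]
Thus $\eps\partial_\eps(X,X')=\cO(\eps^{1/8})$ at $s=-d^{-2/3}$. The
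variational equation propagates the bound to compact intervals.
\end{proof}

For $\tau>0$ we use the variables
\[
r=\tau^{1/2},\qquad x=ru,\qquad y=r^2v,\qquad
\sigma=\frac{2\tau^{3/2}}{3\eps},\qquad \eta=\frac1{3\sigma}=\frac{\eps}{2r^3}.
\]
A dot denotes $\dd/\dd\sigma$. Equation \eqref{main} becomes the analytic
system
\begin{equation}\label{chart}
\begin{aligned}
\dot u&=v-\eta u, & \dot r&=\eta r,\\
\dot v&=u-u^3+r\bigl[(\alpha-u^2)v+g(u)\bigr]+2\eta(R_0-v)+\cO(r^2+r\eta),
\quad & \dot\eta&=-3\eta^2,
\end{aligned}
\end{equation}
where $g$ is a polynomial. For $\eta=0$ this is the frozen system, and for
$r=0$ it is \eqref{PII}, with $u=s^{-1/2}X$ and $\sigma=\frac23s^{3/2}$. For
$r=\eta=0$ it is Duffing's equation, with energy
$H=\frac12v^2-\frac12u^2+\frac14u^4$.

Along a closed component of $\{H=h\}$, the frozen system gains the energy
$r\cI(h)+\cO(r^2)$, where
\[
\cI(h)=\oint(\alpha-u^2)v\,\dd u=\iint(\alpha-u^2)\,\dd u\,\dd v ,
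\]
the last integral being over the interior. For $h\le0$ we take a single well,
so that $\cI(0)$ refers to one homoclinic loop. With $w=u^2-1$ and
$w_0^2=4h+1$, we have for $-\frac14<h\le0$
\begin{equation}\label{lobe}
\iint(1-u^2)\,\dd u\,\dd v=\int_0^{w_0}\!\sqrt{\tfrac12(w_0^2-w^2)}\;
w\Bigl[\frac1{\sqrt{1-w}}-\frac1{\sqrt{1+w}}\Bigr]\dd w\asymp w_0^4 .
\end{equation}
In particular $\cI>0$ on $(-\frac14,0]$ if $\alpha\ge1$.

We put $\beta(r)=\theta(r^2)/r$ and $W=\Theta/\eps$, so that $\dot W=\beta$.

\begin{lemma}\label{lem2}
Near $(u,v)=(1,0)$ there is a complex coordinate $z$, real analytic in
$(u,v,r,\eta)$ and vanishing at a point $(x_+/r,0)+\cO(\eta)$, in which
\begin{equation}\label{NF}
\dot z=\bigl[\ii\omega(|z|^2)+\lambda(r,\eta)+\nu(r,\eta)|z|^2\bigr]z
+\cO\bigl((r+\eta)|z|^4+r\eta|z|+\eta^2\bigr).
\end{equation}
Here $\omega$ is real, $\omega(0)=\sqrt2$, $\lambda(0,0)=\nu(0,0)=0$, and
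\[
2\re\lambda=\beta(r)-3\eta+\cO(r\eta),\qquad
\re\nu=\nu_0r+\cO(r^2+\eta).
\]
If $\alpha=1$, then $\nu_0>0$. All remainders are analytic, and keep their
bounds when $|z|\partial_{|z|}$, $r\partial_r$ or $\eta\partial_\eta$ is
applied.
\end{lemma}

\begin{proof}
Let $V(u,v,r,\eta)$ be the $(u,v)$-part of \eqref{chart}, and
$P_0(r)=(x_+/r,0)$. The implicit function theorem gives
$P(r,\eta)=P_0+\cO(\eta)$ with $V(P,r,\eta)=\eta rP_0'(r)$. Then
$V(P,r,\eta)-\dot P=\cO(\eta^2)$. So $D=(u,v)-P$ obeys
$\dot D=V(P+D,r,\eta)-V(P,r,\eta)+\cO(\eta^2)$.

For $r=\eta=0$, analytic action--angle variables bring this to the form
$\dot z=\ii\omega(|z|^2)z$. For small $(r,\eta)$, regarded as parameters, we
diagonalize the linear part and remove the nonresonant terms of degrees two
and three. This is done by a polynomial map which fixes $z=0$ and is the
identity for $r=\eta=0$. Its dependence on time adds a term
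$\cO(r\eta|z|+\eta^2)$, and we obtain \eqref{NF}.

The number $2\re\lambda$ is the divergence of $V$ at $P$. This divergence is
$-3\eta+r^{-1}G_y$, where $r^{-1}G_y$ is $r$ times an analytic function of
$(u,v,r,\eta)$, and equals $\beta$ at $(P_0,r,0)$. This gives the formula for
$\re\lambda$.

If $\alpha=1$, then $\beta=\cO(r^2)$. By \eqref{NF}, the frozen system then
changes $|z|^2$ in one turn by a positive multiple of
$r(\nu_0|z|^4+\cO(|z|^5))$, to first order in $r$. Comparison with
\eqref{lobe} gives $\nu_0>0$.
\end{proof}

We write $z=\rho\e^{\ii\phi}$ and $A=\rho\eta^{-1/2}$. By \eqref{NF}, for
almost all $\sigma$,
\begin{equation}\label{amp}
\dot A=\bigl[\tfrac12\beta+\cO\bigl((r+\eta)\rho^2+r\eta\bigr)\bigr]A
+\cO(\eta^{3/2}).
\end{equation}

\begin{lemma}\label{lem3}
Along $X_*$, we have $(u,v)\to(1,0)$ and $A\to A_\infty\in(0,\infty)$ as
$s\to+\infty$.
\end{lemma}

\begin{proof}
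\emph{Convergence.} We have $u>0$ and $H(u,v)-2R_0\eta u=\mathcal K/s^2<0$, so
$(u,v)$ is bounded. It satisfies
\begin{equation}\label{bout}
\ddot u+\dot u/\sigma=\pm u-u^3+2R_0\eta+\eta^2u
\end{equation}
with the upper sign. The derivative of $H(u,\dot u)-2R_0\eta u$ is
$-\dot u^2/\sigma+\cO(\sigma^{-2})$. Therefore $H(u,\dot u)$ has a limit $h$,
and $\int^\infty\dot u^2\,\dd\sigma/\sigma<\infty$.

Suppose $u^2\le\frac12$ on $[s_1,s_2]\subset[s_1,2s_1]$. There
$Y=X_*+2R_0/s_1$ satisfies $Y''\ge\frac12s_1Y$ and
$2R_0/s_1\le Y\le Cs_1^{1/2}$. Comparison with a hyperbolic cosine gives
$s_1^{1/2}(s_2-s_1)\le C\ln s_1$. So every interval
$[\sigma,\sigma+C\ln\sigma]$ contains a time with $u^2>\frac12$.

If $h>-\frac14$, then at such times $(u,\dot u)$ is bounded away from the
equilibria of Duffing's equation. The integral of $\dot u^2$ over the
following unit interval is then at least $c$. Since $\sum1/(n\ln n)=\infty$,
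this is a contradiction. Hence $(u,v)\to(1,0)$.

Now \eqref{amp} with $r=0$ and $\rho\to0$ gives $A=\cO(\sigma^{1/4})$. Then
$\eta\rho^2$ is integrable, and $A$ has a finite limit $A_\infty$.

\emph{The limit is not zero.} If $A_\infty=0$, integrating \eqref{amp} from
infinity gives $z=\cO(\sigma^{-1})$. There is at most one such solution.
Indeed, by \eqref{NF} the difference $D$ of two of them obeys
$\dot D=(\ii\sqrt2+\lambda(0,\eta))D+\cO(\sigma^{-2})|D|$, with
$\re\lambda=-1/(2\sigma)$. Thus $|D|\asymp\sigma^{-1/2}$ unless $D\equiv0$.

We next construct two solutions in the complex domain. For $s<0$, the
variables $u=|s|^{-1/2}X$ and $\sigma=\frac23|s|^{3/2}$ lead to \eqref{bout}
with the lower sign. Put $w=u-1$, $\omega=\sqrt2$ for the upper sign, and
$w=u$, $\omega=1$ for the lower one. In both cases $\ddot w+\omega^2w=f$, where
$f$ is a polynomial in $w,\dot w,1/\sigma$ consisting of $2R_0/(3\sigma)$ and
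terms of degree at least two. For $w_\pm=\dot w\pm\ii\omega w$ we solve
\[
w_\pm(\sigma)=-\int_0^{\infty\,\e^{\mp\ii\pi/8}}\e^{\mp\ii\omega t}
f(\sigma+t)\,\dd t
\qquad\text{on }\{|\arg(\sigma-K)|<7\pi/8\}.
\]
This domain is invariant under translation along both rays, and the kernels
decay exponentially. On a large ball of analytic functions, in the norm
$\sup|\sigma w_\pm|$, the right-hand side is therefore a contraction with
constant $\cO(1/K)$. By symmetry, the fixed point is real for real $\sigma$.

The domain contains all large $\sigma$ with $|\arg\sigma|\le3\pi/4$. For large
$|s|$ we thus obtain solutions of \eqref{PII} with
\[
X_+=s^{1/2}\bigl(1+\cO(|s|^{-3/2})\bigr)\ \text{ for }\re s\ge0,\qquad
X_-=\cO(|s|^{-1})\ \text{ for }\re s\le0 .
\]
By the uniqueness in Lemma~\ref{lem1}, $X_*=X_-$. If $A_\infty=0$, then also
$X_*=X_+$. As $X_*$ is meromorphic in $\mathbb C$, both asymptotic formulas
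would hold on the imaginary axis, which is impossible.
\end{proof}

We now fix a large $\sigma_0$. By Lemmas~\ref{lem1} and~\ref{lem3}, the
solution of \eqref{main} satisfies, for small $\eps$,
\begin{equation}\label{start}
\tfrac12A_\infty\le A(\sigma_0)\le2A_\infty ,
\end{equation}
while $r(\sigma_0)$ and $W(\sigma_0)$ tend to $0$ with $\eps$. Note also that
\begin{equation}\label{back}
c\,r(\eta^{1/2}A-C\eta)\le\|(x-x_+,y)\|_\tau\le C\,r(\eta^{1/2}A+\eta),
\end{equation}
with $r\eta^{1/2}\asymp\eps^{1/2}\tau^{-1/4}$ and $r\eta\asymp\eps/\tau$.

\section{Proof of Theorem \ref{thm2}}\label{appB}

For $\sigma\le\sigma_0$ the upper bound follows from Lemma~\ref{lem1}. For
$\sigma\ge\sigma_0$, and as long as $A\le4A_\infty$, the error inside the
bracket in \eqref{amp} is $\cO(\eta(r+\eta))$. We have
\[
\int_{\sigma_0}^{\sigma}\bigl[\eta(r+\eta)+\eta^{3/2}\bigr]\dd\sigma'
\le T^{1/2}+C\sigma_0^{-1/2},
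\]
which is small. Since $\beta\le0$, the bound $A\le4A_\infty$ persists up to
$\tau=T$. For the same reason $A\asymp1$ as long as $|W|\le1$, and
\eqref{back} gives the second assertion.

Variation of constants yields
\[
A(\sigma)\le C\e^{W(\sigma)/2}
+C\int_{\sigma_0}^\sigma\e^{(W(\sigma)-W(\sigma'))/2}\eta(\sigma')^{3/2}\dd\sigma'.
\]
The function $\theta$ is either zero or comparable to $-\tau^m$ for some $m$.
Hence there is $\kappa\in(0,\frac12]$ with
$W(\sigma)-W(\sigma')\le2\kappa W(\sigma)$ for $\sigma'\le\sigma/2$. The range
$\sigma'\ge\sigma/2$ contributes $\cO(\eta^{1/2})$. So
$A\le C(\e^{\kappa W}+\eta^{1/2})$, and \eqref{back} gives \eqref{track}.\qed

\section{Proof of Theorem \ref{thm3}}\label{appC}

A star indicates a value at $\tau=\tau_*$. In case (U) we have $\alpha\ge1$ and
\begin{equation}\label{rel}
W\asymp\beta\sigma,\qquad \eta\asymp\beta/W\le Cr/W,\qquad
W_*\asymp L,\qquad r_*\e^{W_*}\asymp1 .
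\end{equation}
In particular $\eta\le C\beta/L\le Cr/L$ for $\sigma\ge\sigma_*$.

\medskip\noindent\emph{Step 1: linear growth.}
As long as $\frac14A_\infty\le A\e^{-W/2}\le4A_\infty$, equation \eqref{amp}
gives
\begin{equation}\label{f1}
\frac{\dd}{\dd\sigma}\ln A^2=\beta+\cO(f_1),\qquad
f_1=(r+\eta)\rho^2+r\eta+\eta^{3/2},
\end{equation}
and $\rho^2\asymp\eta\e^W$. For $W\le1$ we have $\rho^2\le C\eta$. For
$1\le W\le W_*$, \eqref{rel} gives $\rho^2\le Cr\e^W/W=\cO(1/L)$. In this range
$\eta\le Cr$ and $\eta\,\dd\sigma\asymp\dd W/W$, so that
\[
\int(r+\eta)\rho^2\,\dd\sigma\le Cr_*\int_1^{W_*}\frac{\e^W}{W}\,\dd W=\cO(1/L).
\]
Therefore
\begin{equation}\label{intf1}
\int_\sigma^{\sigma_*}f_1\,\dd\sigma'\le C\sigma^{-1/2}+\cO(1/L).
\end{equation}
In view of \eqref{start}, the assumed bounds on $A$ persist up to $\sigma_*$.
With \eqref{back}, this proves \eqref{grow}. It also shows that
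$r_*\rho_*^2\asymp\eta_*\asymp\beta_*/L$.

\medskip\noindent\emph{Step 2: departure from the focus.}
Fix a small $\rho_1$, and put $B=\beta+2\nu_0r\rho^2$. Either $m=1$ and
$\beta\asymp r$, or $\alpha=1$ and $\nu_0>0$. In both cases
$B\asymp\beta+r\rho^2$ for $\rho\le\rho_1$. For $\sigma\ge\sigma_*$,
Lemma~\ref{lem2} gives
\begin{equation}\label{f2}
\frac{\dd}{\dd\sigma}\ln A^2=B+\cO(f_2),\qquad f_2=B(\rho+r)+\eta ,
\end{equation}
and the same formula holds for $\ln\rho^2$. As $f_2/B$ is small, $A$ and
$\rho$ increase, and $\rho$ reaches $\rho_1$ after a time at most
\[
C\int_{\rho_*}^{\infty}\frac{\dd\rho}{\rho(\beta_*+r_*\rho^2)}
=\cO\Bigl(\frac{\ln L}{\beta_*}\Bigr)
=\cO\Bigl(\sigma_*\frac{\ln L}{L}\Bigr).
\]
Since $B\,\dd\sigma\asymp\dd\rho/\rho$, we have on this interval
\begin{equation}\label{intf2}
\int(f_2+\rho^2B)\,\dd\sigma=\cO(1).
\end{equation}
Let $S_0$ be the last time in this interval at which $\phi\in2\pi\mathbb Z$.

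\medskip\noindent\emph{Step 3: transition maps.}
From $S_0$ on, we record the solution on transverse sections. Each section
carries a coordinate $E$ which equals $H$ for $r=\eta=0$. Away from the
saddle, the transition between two sections has the form
\begin{equation}\label{regular}
\tilde E=E+r\cM_1(E,r,\eta)+\eta\cM_2(E,r,\eta),\qquad
\tilde\sigma=\sigma+\mathcal T(E,r,\eta),
\end{equation}
with functions of class $C^2$. We call this a regular transition. For a full
turn from $\Sigma=\{v=0,\,u>1\}$ to itself, with $E=H$, we have
$\cM_1(E,0,0)=\cI(E)$.

Near the saddle put $U=u(1-u^2/2)^{1/2}$, $p_0=(v+U)/\sqrt2$ and
$q_0=(v-U)/\sqrt2$. Then $H=p_0q_0$, and Duffing's equation reads
$\dot p_0=U'p_0$, $\dot q_0=-U'q_0$. The origin of \eqref{chart} has local
centre-stable and centre-unstable manifolds of class $C^5$ \cite{Ke}. They are
graphs $p_0=\varphi^s(q_0,r,\eta)$ and $q_0=\varphi^u(p_0,r,\eta)$, where
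$\varphi^s$ and $\varphi^u$ vanish for $r=\eta=0$. In the coordinates
$p=p_0-\varphi^s$ and $q=q_0-\varphi^u$, invariance gives
\begin{equation}\label{box}
\dot p=\Lambda_+p,\qquad\dot q=-\Lambda_-q .
\end{equation}
The functions $\Lambda_\pm$ are of class $C^3$ and coincide for $r=\eta=0$. We
choose a box $|p|,|q|\le b<1$ in which $\frac12\le\Lambda_\pm\le2$, and use
$E=pq$ on its sides. The equilibria $(0,0,r,0)$ lie on both manifolds, so
$|u|+|v|\le C(|p|+|q|+\eta)$.

Fix $E_{\rm b}\le b^4$ small. Suppose the solution enters the box through
$|q|=b$ with $0<|E|\le E_{\rm b}$, and put $\ell=|\ln|E||$. It leaves through
$|p|=b$ after a time $\asymp\ell$, unless $\tau$ reaches $T$ first. Let $r$
denote the value at the exit. During the passage, the logarithmic derivative
of $pq$ is $\cO(r)$. Hence $|pq|\le|E|\e^{Cr\ell}\le|E|^{3/4}$, and $pq$
changes by $\cO(r|E|^{1/2})$.

A regular transition along one of the two homoclinic loops then leads to the
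next entry. For $E=\eta=0$, this transition measures the splitting of the
separatrices of the frozen system. By Melnikov's formula
$\cM_1(0,0,0)=\cI(0)>0$, for either loop. From one entry to the next, $E$
therefore increases by $r[\cI(0)+\cO(E_{\rm b}^{1/2}+r+\eta/r)]$.

We use the section $\Sigma$ until $E\ge-E_{\rm b}/2$, then the entries to the
box until $E>E_{\rm b}$, and then $\Sigma$ again. Let $(E_n,S_n)$, $n\ge0$, be
the successive values of $(E,\sigma)$. Each of the three changes of section
alters $E$ by $\cO(r)$. For all other steps with $E_n\le E_{\rm b}$, there is a
constant $c_2>0$ such that
\begin{equation}\label{gain}
2c_2r\le E_{n+1}-E_n\le Cr .
\end{equation}

\medskip\noindent\emph{Step 4: crossing the separatrix.}
Let $N$ be the first index with $E_N\ge-c_2r_*$, and put
$\ell_n=1+|\ln|E_n||$. By \eqref{gain}, $N=\cO(1/r_*)$ and
$|E_{N-j}|\ge cr_*j$ for $1\le j\le N$. Therefore
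\begin{equation}\label{sum}
S_N-S_0\le C\sum_{n<N}\ell_n\le C/r_*=\cO(\sigma_*/L).
\end{equation}
In particular $r\sim r_*$ during these steps, and $|E_N|\le Cr_*$.

We define $\tau_1$ as the time of this entry. We define $\tau_2$ as the time
of the following exit, or as $T$ if there is none before $T$. The estimate on
$\tau_1$ and point~2 of the theorem follow. If $\sigma_1,\sigma_2$ correspond
to $\tau_1,\tau_2$, then \eqref{box} gives
$|q|\le b\e^{-(\sigma-\sigma_1)/2}$ and $|p|\le b\e^{-(\sigma_2-\sigma)/2}$.
This proves \eqref{saddle}. Moreover
\begin{equation}\label{stay}
\tau_2^{3/2}-\tau_1^{3/2}\asymp\min\{1,\eps\ell_N\},
\end{equation}
and $\tau_2=T$ if $E_N=0$.

\medskip\noindent\emph{Step 5: capture.}
We use a classical property of the outer ovals of Duffing's equation
\cite[Chapter~4]{Carr}. The ratio $\oint u^2v\,\dd u/\oint v\,\dd u$ tends to
$\frac45$ as $h\to0+$, decreases to a unique minimum, and then increases to
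infinity with positive derivative. Since $\alpha\ge1$, the function $\cI$ has
a unique positive zero $h_\alpha$. It is positive on $(0,h_\alpha)$, and
$\cI'(h_\alpha)<0$. So $\cM_1(\cdot,r,0)$ has a simple zero
$h(r)=h_\alpha+\cO(r)$, which defines $\Gamma(r^2)$.

Let $r_2=\tau_2^{1/2}$. By \eqref{gain}, $E_{N+j}\ge c_2r_2j$ for the later
entries. As in \eqref{sum}, $E_n$ reaches a fixed small neighbourhood of
$h_\alpha$ within a time $\cO(1/r_2)$ after $\sigma_2$. During this time
$(\tau^2-\tau_2^2)/\eps$ is bounded, so that \eqref{cycle} is trivial.

Afterwards, by \eqref{regular}, $D_n=|E_n-h(r(S_n))|$ obeys
$D_{n+1}\le(1-cr)D_n+C\eta$. In one step, $\eta/r$ changes by a factor
$1-\cO(\eta)=1-o(r)$. Induction gives
\[
D_n\le C\Bigl[\frac\eta r+\exp\Bigl(-c\int_{\sigma_2}^{S_n}r\,\dd\sigma\Bigr)\Bigr].
\]
Between two returns, the distance to the cycle is $\cO(D_n+\eta)$. Since
$\eta/r=\eps/2\tau^2$ and $r\,\dd\sigma=\tau\,\dd\tau/\eps$, this is
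\eqref{cycle}.\qed

\section{Proof of Theorem \ref{thm4}}\label{appD}

We write $\partial=\eps\,\partial/\partial\eps$. Transverse crossings of
sections depend smoothly on $\eps$, and we differentiate along such crossings.
The main point is the estimate
\begin{equation}\label{trans}
\partial E_N\asymp r_*\sigma_* .
\end{equation}
In particular, this derivative is positive. Note that $r_*\sigma_*\ge cL$ by
\eqref{rel}.

\medskip\noindent\emph{Step 1: the interval $[\sigma_0,\sigma_*]$.}
Up to $S_0$ we have $\rho\ge c\eta^{1/2}$. Lemma~\ref{lem2} then gives
\begin{equation}\label{freq}
\dot\phi=\sqrt2+\cO(\rho^2+r),\qquad \rho\,\partial_\rho\dot\phi=\cO(\rho^2).
\end{equation}
We take $\phi$ as independent variable, and put $\xi=\partial\ln A^2$ and
$\zeta=\partial\ln\sigma$, at fixed $\phi$. Since $r^3=\frac32\eps\sigma$,
\[
\partial\ln r=\tfrac13(1+\zeta),\qquad \partial\ln\eta=-\zeta,\qquad
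\partial\ln\rho^2=\xi-\zeta .
\]
By Lemma~\ref{lem1}, $|\xi|$ and $|\zeta|$ are bounded at $\sigma_0$ by a
constant $C_0$, which may depend on $\sigma_0$. We differentiate the equations
for $\dd\sigma/\dd\phi$ and $\dd\ln A^2/\dd\phi$, and then return to the time
$\sigma$. Using \eqref{f1}, \eqref{freq} and $\beta=kr^{2m-1}(1+\cO(r))$, we get
\begin{align}
\Bigl|\frac{\dd}{\dd\sigma}(\sigma\zeta)\Bigr|
&\le C\rho^2|\xi|+C(\rho^2+r)(1+|\zeta|),\label{zeta}\\
\dot\xi&=\tfrac{2m-1}3\,\beta\,[1+\cO(r+|\zeta|)]
+\cO(f_1)(1+|\xi|+|\zeta|).\label{xi}
\end{align}
The constants here do not depend on $\sigma_0$.

Let $\bar\zeta=1+C_0+\sup|\zeta|$, the supremum being over
$[\sigma_0,\sigma_*]$. By \eqref{xi}, \eqref{intf1} and Gronwall's lemma,
$|\xi|\le C\bar\zeta(1+W)$. By \eqref{rel},
$\int^\sigma\rho^2(1+W)\,\dd\sigma'\le C(\ln\sigma+\e^W)$. So \eqref{zeta}
gives
\[
|\zeta|\le C_0\sigma_0/\sigma+C\bar\zeta\,(\sigma^{-1}\ln\sigma+\rho^2+r).
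\]
The coefficient of $\bar\zeta$ is at most $\frac12$ if $\sigma_0$ is large and
$\eps$ is small. Hence $\bar\zeta=\cO(1)$. In the range $W\ge1$ we have
$\sigma\ge c/r_*$, so that $\zeta=o(1)$ and $\int f_1=o(1)$ there. Integrating
\eqref{xi}, we conclude that
\[
\xi(\sigma_*)\sim\tfrac{2m-1}3W_*\asymp\beta_*\sigma_* .
\]

\medskip\noindent\emph{Step 2: the interval $[\sigma_*,S_0]$.}
Inequality \eqref{zeta} remains valid. From \eqref{f2} we obtain
\[
\dot\xi=\bigl[2\nu_0r\rho^2+\cO(f_2)\bigr]\xi+\cO(B)(1+|\zeta|),\qquad
\dot B/B=2\nu_0r\rho^2+\cO(f_2).
\]
The leading terms cancel in the equation for $\chi=\xi/(\sigma_*B)$:
\[
\dot\chi=\cO(f_2)\chi+\cO(\sigma_*^{-1})(1+|\zeta|),\qquad
|\dot\zeta|\le C\rho^2B|\chi|+C\sigma_*^{-1}(1+|\zeta|).
\]
Initially $\chi\asymp1$. By \eqref{intf2} and Gronwall's lemma, $\chi$ and
$\zeta$ stay bounded. Since $S_0-\sigma_*=o(\sigma_*)$, the first equation then
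shows that $\chi\asymp1$ throughout.

At $S_0$ we have $B\asymp r_*$ and $\rho\asymp1$. On the section $\phi=0$, the
energy is a smooth function of $(\rho,r,\eta)$ with positive
$\rho$-derivative. With $Y_n=\partial E_n$ and $\zeta_n=\partial\ln S_n$, we
have thus shown that
\begin{equation}\label{Y0}
Y_0\asymp r_*\sigma_*,\qquad \zeta_0=\cO(1).
\end{equation}

\medskip\noindent\emph{Step 3: the approach to the separatrix.}
We claim that for $n<N$
\begin{equation}\label{rec}
\begin{split}
Y_{n+1}&=[1+\cO(r_*\ell_n)]\,Y_n+\cO(r_*)(1+|\zeta_n|),\\
\zeta_{n+1}&=\zeta_n+\cO(\eta_*\ell_n)(1+|\zeta_n|)+\cO(\eta_*|Y_n/E_n|).
\end{split}
\end{equation}
For a regular transition, this follows by differentiating \eqref{regular}.

For a passage through the box we have $|E_n|\ge c_2r_*$, so that
$r_*\ell_n=o(1)$. We use $w=\ln|p|$ as independent variable, running from
$\ln(|E_n|/b)$ to $\ln b$. With $J=\ln|pq|$, equation \eqref{box} becomes
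\[
\frac{\dd J}{\dd w}=\frac{\Lambda_+-\Lambda_-}{\Lambda_+},\qquad
\frac{\dd\sigma}{\dd w}=\frac1{\Lambda_+}.
\]
At fixed $w$ we have $\partial q=q\,\partial J$. With $\zeta=\partial\ln\sigma$,
this gives
\[
\Bigl|\frac{\dd\,\partial J}{\dd w}\Bigr|\le Cr_*|q||\partial J|+Cr_*(1+|\zeta|),
\qquad
\Bigl|\frac{\dd\,\partial\sigma}{\dd w}\Bigr|\le C|q||\partial J|+Cr_*(1+|\zeta|).
\]
The initial point depends on $\eps$. Taking this into account, the initial
values are $\partial J=(1+\cO(r_*))Y_n/E_n$ and
$\partial\sigma=S_n\zeta_n+\cO(|Y_n/E_n|)$. Since $\int|q|\,\dd w\le C$, we
find throughout the passage
\begin{align*}
\partial J&=(1+\cO(r_*))\,Y_n/E_n+\cO(r_*\ell_n)(1+\sup|\zeta|),\\
\partial\sigma&=S_n\zeta_n+\cO(|Y_n/E_n|)+\cO(r_*\ell_n)(1+\sup|\zeta|).
\end{align*}
The second relation gives $\sup|\zeta|\le C(1+|\zeta_n|+\eta_*|Y_n/E_n|)$. At
the exit, $E=E_n(1+\cO(r_*\ell_n))$, $\partial E=E\,\partial J$ and
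$\sigma=S_n+\cO(\ell_n)$. As $|E_n|\ell_n$ is bounded, the passage satisfies
estimates of the form \eqref{rec}. So does its composition with the regular
transition that follows. This proves the claim.

Let $\bar Y=\max_{n\le N}|Y_n|$. By \eqref{sum}, $\sum r_*\ell_n\le C$ and
$\sum\eta_*\ell_n=o(1)$. By \eqref{gain},
$\sum_{i<n}r_*/|E_i|\le C\ell_{n-1}$. Since $\eta_*/r_*=\cO(1/L)$, the second
line of \eqref{rec} gives $|\zeta_n|\le C(1+\bar Y/L)\ell_{n-1}$. The first
line then gives
\[
Y_n=\Pi_nY_0+\cO(1+\bar Y/L),\qquad\Pi_n\asymp1 .
\]
As $Y_0\ge cL$, we obtain first $\bar Y\le CY_0$, and then $Y_N\asymp Y_0$.
With \eqref{Y0}, this proves \eqref{trans}.

\medskip\noindent\emph{Step 4: the sequence $\eps_n$.}
Let $\cC$ be the set of small $\eps$ for which $E_N=0$. By \eqref{gain}, an
entry with $|E|\le c_2r_*/2$ is necessarily the entry $N$. It can therefore be
continued in $\eps$, with \eqref{trans} in force, as long as this inequality
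holds. This has two consequences.
\begin{itemize}
\item Each $\eps'\in\cC$ is the centre of an interval of radius
$c\eps'/\sigma_*$ on which $E_N$ is increasing and
$|E_N|\asymp r_*\sigma_*|\eps-\eps'|/\eps$. In particular, $\cC$ is discrete.
\item There is $c_3>0$ such that every $\eps$ with $|E_N|\le c_3r_*$ lies in
the middle half of one of these intervals.
\end{itemize}

Between $\sigma_0$ and $S_N$ the solution avoids the point $z=0$. Its polar
angle around this point converges at $\sigma_0$ as $\eps\to0$, and can thus be
chosen continuous in $(\sigma,\eps)$. At the entries up to the $N$th, this
angle lies in a fixed short arc modulo $2\pi$. So each of these entries has an
integer number of turns, which is locally constant in $\eps$ and increases by
one from entry to entry.

Let $n(\eps)$ be the number of turns at the entry $N$, increased by one if
$E_N<0$. This function is locally constant outside $\cC$. Indeed, the choice
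of the entry can only change when $E_N=-c_2r_*$. The next entry then has $E>0$
by \eqref{gain}, and both choices give the same value. By \eqref{trans},
$n(\eps)$ drops by exactly one when $\eps$ increases through a point of $\cC$.

By \eqref{freq}, and since $S_N-\sigma_*=o(\sigma_*)$,
\[
n(\eps)\sim\frac{\sqrt2}{2\pi}\sigma_*
=\frac{\sqrt2}{3\pi}\frac{\tau_*^{3/2}}{\eps}\to\infty .
\]
Hence $\cC$ is a decreasing sequence, which we label by $n(\eps_n)=n$. Undoing
the normalization $\mu'(0)=1$ gives \eqref{BS}.

It remains to compare $\ell_N$ with $|\ln\Delta|$. Both are at least $cL$,
because $|E_N|\le Cr_*$ and $\Delta\le\eps$. If $|E_N|\le c_3r_*$, then
$|E_N|\asymp r_*\sigma_*\Delta/\eps$, so that $\ell_N=|\ln\Delta|+\cO(L)$. If
$|E_N|>c_3r_*$, then $\Delta\ge c\eps/\sigma_*$, and both quantities are
$\cO(L)$. In either case $\ell_N\asymp|\ln\Delta|$, and \eqref{stay} becomes
\eqref{sojourn}.\qed

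\medskip\noindent\emph{Proof of Corollary \ref{cor}.}
Let $\mathcal X=\{\eps:\Delta(\eps)<\exp(-\eps^{-1/5})\}$. By \eqref{BS}, only
$\cO(1/\eps)$ of the $\eps_n$ exceed $\eps/4$. Summing over dyadic intervals,
we see that $\mathcal X\cap(0,\eps)$ has measure
$\cO(\eps^{-1}\exp(-\eps^{-1/5}))$. Outside $\mathcal X$, \eqref{sojourn} gives
$\tau_2^{3/2}-\tau_1^{3/2}=\cO(\eps^{4/5})$, whereas
$\tau_*^{3/2}\ge c\eps^{3/4}$. This proves point~1.

For small $c$, the time $\tau_2$ is continuous on
$[\eps_n,\eps_n+c\eps_n/\sigma_*]$, because the exit from the box is
transverse. It equals $T$ at the left end. By \eqref{sojourn}, its value at
the right end tends to $0$ as $n\to\infty$. Point~2 follows from the
intermediate value theorem.\qed

\end{document}
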